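\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Exact asymptotic mixing rates]{Exact asymptotics of the spectral gap for particle systems with energy exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a diffusive system the relaxation time should be determined, to leading order in the system size, by the transport coefficient. We prove this for chains of $N$ sites in which neighbors exchange energy at random times, reversibly with respect to a product of Gamma distributions. The rates may be unbounded and may vanish arbitrarily fast at low energies, and no gradient condition is assumed.

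We show that the spectral gap equals $(\pi^2D+o(1))N^{-2}$, where $D$ is the Green--Kubo diffusion coefficient. More generally, every low-lying eigenvalue, multiplied by $N^2$, converges to the corresponding eigenvalue of the linearized fluctuating heat equation. The results apply to the two- and three-dimensional stochastic billiard lattice models of Gaspard and Gilbert with their original rates, and yield the equilibrium fluctuations of these models.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and related works}

Deriving the heat equation from mechanics remains a central task of non-equilibrium statistical physics. Gaspard and Gilbert \cite{GG08,GG09} proposed to do so for lattices of rarely colliding billiard particles, by passing through a Markov jump process for the energies. This process has two awkward features. It is of non-gradient type, and its jump rate scales like the square root of the energy of the interacting pair, so it is bounded neither above nor away from zero.

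Grigo, Khanin and Sz\'asz \cite{GKS} placed the process in a general class of energy exchange models. They proved that the spectral gap of a chain of $N$ sites is at least $cN^{-2}$, if the rates are bounded away from zero and the exchange kernel satisfies a minorization condition. Sasada \cite{Sa15} considered rates bounded below by the $m$-th power of the energy of the pair, and reduced the bound $cN^{-2}$ to a mean-field estimate. Carlen, Posta and T\'oth \cite{CPT} report that a computation used in \cite{Sa15} for $0<m<1$ is incorrect. They prove the mean-field estimate for $0\le m\le 1$ and the uniform measure on the simplex, and indicate that their method covers further models. These works determine the order of magnitude of the gap.

Exact values are known when the rates and the kernel do not depend on the state. For the heat bath dynamics the gap is $1-\cos(\pi/N)$, by Caputo, Labb\'e and Lacoin \cite{CLL} in the log-concave case and by Caputo, Quattropani and Sau \cite{CQS} in general. The papers \cite{KQS,CQS} treat arbitrary graphs and other kernels. They use that the generator preserves polynomials of each degree, which fails for the billiard lattices.

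For non-gradient systems the diffusion coefficient is given by a variational form of the Green--Kubo formula \cite{Sp,Va,KL}. It is known to govern the equilibrium fluctuations of several other models \cite{Lu,Fu,He}, and the infinite volume relaxation of non-gradient exclusion processes \cite{GY}. For the billiard lattices the formula was studied in \cite{Sa16,GG17}. Here we prove that it gives the exact constant in the asymptotics of the spectral gap. To our knowledge, even the convergence of $N^2$ times the gap was not known for these models.

\subsection{Description of the model}

We use the setting of \cite{GKS}. A state is a vector $x\in\mathbb R_+^N$ of energies. The map $T_{i,\alpha}$ replaces $(x_i,x_{i+1})$ by $(\alpha s_i,(1-\alpha)s_i)$, where $s_i=x_i+x_{i+1}$ and $\alpha\in[0,1]$. With $\nabla_if(x,\alpha)=f(T_{i,\alpha}x)-f(x)$, the process $\mathsf X(t)$ has the generator
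\[
\cL f(x)=\sum_{i=1}^{N-1}\Lambda(x_i,x_{i+1})\int P(x_i,x_{i+1},d\alpha)\,\nabla_if(x,\alpha).
\]
Here $P$ is a probability kernel, and $\Lambda\ge0$ is measurable and bounded on bounded sets. The mean energy $\epsilon=N^{-1}\sum_ix_i$ is conserved.

Fix $a>0$. Let $\nu$ be the Gamma distribution with shape $a$ and mean $\epsilon$, let $\chi=\epsilon^2/a$ be its variance, and put $\mu=\nu^{\otimes\mathbb Z}$. Let $\pi_N=\pi_{\epsilon,N}$ be $\nu^{\otimes N}$ conditioned on $\sum_ix_i=N\epsilon$. We always assume:
\begin{enumerate}
\item[(A1)] For every $s>0$ the process with $N=2$ is reversible for $\pi_{s/2,2}$.
\end{enumerate}
The classification of reversible product measures in \cite[Section 4]{GKS} explains why Gamma distributions are the natural choice. Under (A1) the dynamics of each bond is reversible for $\pi_N$ and for $\mu$. Let $g(s)$ be the spectral gap of the two-site process with total energy $s$, and let $g_*(\theta)=\inf_{s\ge\theta}g(s)$. For the exact asymptotics we also assume:
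\begin{enumerate}
\item[(A2)] There is $m\ge0$ such that $\Lambda(x_1,x_2)\le C(1+x_1+x_2)^m$, and such that $\inf_{s\ge\theta}s^{-m}g(s)>0$ for every $\theta>0$.
\end{enumerate}
This does not restrict how fast $g(s)$ may vanish as $s\to0$.

For functions $\xi,\xi'$ of $(x,\alpha)$ set
\[
(\xi,\xi')_i=\frac12\int\mu(dx)\,\Lambda(x_i,x_{i+1})\int P(x_i,x_{i+1},d\alpha)\,\xi\,\xi',
\qquad |\xi|_i^2=(\xi,\xi)_i .
\]
We write $(\cdot,\cdot)_{i,N}$ and $|\cdot|_{i,N}$ when $\mu$ is replaced by $\pi_N$, and $\|\cdot\|$ for the norm of $L^2(\pi_N)$. The Dirichlet form and the min-max values of $-\cL$ are
\[
\cD_N(f)=\sum_{i=1}^{N-1}|\nabla_if|_{i,N}^2,\qquad
\lambda_k(\epsilon,N)=\inf_{\dim W=k+1}\ \max_{f\in W,\ \|f\|=1}\cD_N(f).
\]
Thus $\lambda_0=0$, and $\lambda_1$ is the spectral gap.

A function is called local if it involves finitely many sites, and $\tau_j$ is the translation by $j$ sites. Let $\omega=(1-\alpha)x_0-\alpha x_1$ be the energy sent from site $0$ to site $1$ in an exchange. For local $v$ let $\Gamma v=\sum_{j}\nabla_0\tau_jv$, a finite sum. The Green--Kubo diffusion coefficient is
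\begin{equation}\label{eq:D}
D=D(\epsilon)=\frac{\sigma}{\chi},\qquad
\sigma=\inf\big\{|\omega+\Gamma v|_0^2:\ v\text{ bounded and local}\big\}.
\end{equation}

\subsection{Outline of the paper}

Our main result is Theorem~\ref{thm:main}. It states that under (A1) and (A2)
\[
\lim_{N\to\infty}N^2\lambda_1(\epsilon,N)=\pi^2D(\epsilon)>0 .
\]
It also identifies the limit of $N^2\lambda_k$ for every $k$, and the slowest eigenfunction.

The proof needs an a priori bound of order $N^{-2}$. In Section~\ref{sec:special} we prove it for the heat bath dynamics in which pairs of small energy do not interact at all. Section~\ref{sec:general} transfers it to all models satisfying (A1). We use earlier results only for constant rates.

Section~\ref{sec:exact} is the main part. We first show that sequences of functions with Dirichlet form $O(N^{-2})$ are relatively compact, and that their limits are functions of a Gaussian field. We then identify the limit of $N^2\cD_N$. The usual tool for this would be Varadhan's decomposition of closed forms, which is delicate for degenerate rates. We avoid it. In one dimension the relevant boundary terms are martingale differences, so they are controlled by the $L^2$ norm, and compactness makes them negligible.

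Section~\ref{sec:example} treats the billiard lattices, and Section~\ref{sec:conclusion} lists what remains open.

\section{Analysis of a special case with a threshold}\label{sec:special}

For a finite set $I$ of sites let $S_I=\sum_{i\in I}x_i$. Let $E_I$ be the conditional expectation given $S_I$ and the energies outside $I$. Under $\pi_N$, and under $\mu$, the vector $(x_i/S_I)_{i\in I}$ is independent of these variables and has the Dirichlet distribution with parameters $(a,\dots,a)$. For $\theta\ge0$ define
\begin{gather*}
\cV_I^\theta(f)=\pi_N\big[\one_{\{S_I\ge\theta\}}(f-E_If)^2\big],\\
\cD^\theta(f)=\sum_{i=1}^{N-1}\cV^\theta_{i,i+1}(f),\qquad
\cM^\theta(f)=\frac1N\sum_{i<j}\cV^\theta_{ij}(f).
\end{gather*}
These forms are non-increasing in $\theta$. For $\theta=0$ we use the two known bounds
\begin{equation}\label{eq:known}
\Var(f)\le CN^2\,\cD^0(f),\qquad \Var(f)\le\frac{2a+1}{a}\,\cM^0(f).
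\end{equation}
The first is \cite[Theorem 2.12]{GKS} for the Beta$(a,a)$ kernel. The second holds because $\cM^0$ has spectral gap $(aN+1)/(N(2a+1))$, see \cite{GF} and \cite[Theorem 3]{Sa15}. In this section $C$ depends only on $a$.

\begin{lemma}[Rare events and permutations]\label{lem:rare}
If $A\subset\{S_I\ge\theta\}$ and $E_I\one_A\le p$, then
\[
\pi_N[\one_Af^2]\le2\cV_I^\theta(f)+2p\|f\|^2 .
\]
If $\Pi$ permutes the coordinates in $I$, then $\pi_N[\one_{\{S_I\ge\theta\}}(f\circ\Pi-f)^2]\le4\cV^\theta_I(f)$.
\end{lemma}

\begin{proof}
Write $f=(f-E_If)+E_If$. For the first claim use $\pi_N[\one_A(E_If)^2]\le p\|f\|^2$. For the second use that $\Pi$ preserves $\pi_N$, $S_I$ and $E_If$.
\end{proof}

Until Theorem~\ref{thm:threshold} we take $\epsilon=1$.

\subsection{Reduction to a mean-field process}

As in \cite{Sa15}, we compare with the complete graph by means of a three-site estimate. A site of large energy plays the role of the mobile clusters of kinetically constrained lattice gases \cite{GLT}.

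\begin{lemma}[Systems of fixed size]\label{lem:fixed}
For every $N\ge2$ there are $\theta_N>0$ and $C_N<\infty$ such that $\Var(f)\le C_N\cD^{\theta_N}(f)$.
\end{lemma}

\begin{proof}
Let $0<\eta<1/2$, $\theta=\eta^N$ and $A_j=\{s_j\ge\theta,\ x_j\wedge x_{j+1}<\eta s_j\}$. Then $E_{j,j+1}\one_{A_j}\le p(\eta)$, where $p(\eta)\to0$ as $\eta\to0$. Some site $k$ has $x_k\ge1$. Outside $\bigcup_jA_j$, induction on $|i-k|$ gives $x_i\ge\eta^{|i-k|}\ge\theta$ for all $i$. By Lemma~\ref{lem:rare},
\[
\cV^0_{i,i+1}(f)-\cV^\theta_{i,i+1}(f)\le\pi_N[\one_{\{s_i<\theta\}}f^2]
\le2\cD^\theta(f)+2Np(\eta)\|f\|^2 .
\]
Take $f$ of mean zero, sum over $i$ and apply \eqref{eq:known}. For small $\eta$ the terms with $p(\eta)$ are absorbed by $\Var(f)$.
\end{proof}

Put $\delta_0=\min\{1,\theta_3/3\}$. Apply the case $N=3$ to any three distinct sites, conditionally on their total energy and on the other energies. After rescaling this gives
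\begin{equation}\label{eq:three}
\cV^\theta_{ijk}(f)\le C\big(\cV_{ik}^{\delta_0\theta}(f)+\cV_{kj}^{\delta_0\theta}(f)\big),\qquad\theta>0 .
\end{equation}

\begin{lemma}[Moving a large energy]\label{lem:move}
For all $\theta>0$ we have $\cM^{2\theta}(f)\le CN^2\cD^{\delta_0\theta}(f)$.
\end{lemma}

\begin{proof}
It suffices to show $\cV_{ij}^{2\theta}(f)\le CN\cD^{\delta_0\theta}(f)$ for $i<j-1$. Let $\Pi$ be the permutation
\[
(x_i,x_{i+1},\dots,x_{j-1},x_j)\mapsto(x_{i+1},\dots,x_{j-1},x_i,x_j).
\]
Since $E_{ij}(f\circ\Pi)=(E_{j-1,j}f)\circ\Pi$,
\[
\cV^{2\theta}_{ij}(f)\le2\cV^{2\theta}_{j-1,j}(f)
+2\pi_N\big[(\one_{\{x_i\ge\theta\}}+\one_{\{x_j\ge\theta\}})(f\circ\Pi-f)^2\big].
\]
On $\{x_i\ge\theta\}$ we realize $\Pi$ by moving $x_i$ to the right with adjacent transpositions. On $\{x_j\ge\theta\}$ we first move $x_j$ left to site $i+1$, and then move the pair right by steps $(x_i,x_j,z)\mapsto(z,x_i,x_j)$.

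In either case there are at most $2N$ steps. Each step preserves $\pi_N$ and permutes two or three consecutive sites of total energy at least $\theta$. No such set of sites is used twice. By Cauchy--Schwarz and Lemma~\ref{lem:rare}, the last expectation is at most
\[
CN\Big(\sum_k\cV^\theta_{k,k+1}(f)+\sum_k\cV^\theta_{k,k+1,k+2}(f)\Big).
\]
Now apply \eqref{eq:three}.
\end{proof}

\subsection{The mean-field spectral gap}

Low-energy pairs can be mixed with the help of a third site, provided many sites have large energy. A Lyapunov function excludes the configurations where this fails. This way of using Lyapunov functions is taken from \cite{BBCG}.

\begin{proposition}[Mean-field gap with a threshold]\label{prop:mf}
Let $\theta=\delta_0/2$. There is $N_0=N_0(a)$ such that $\Var(f)\le C\cM^\theta(f)$ for all $N\ge N_0$.
\end{proposition}

\begin{proof}
Put $V=N^{-1}\sum_kx_k^2\in[1,N]$ and $h=N^{-1}\#\{k:x_k\ge1/2\}$. Then
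\[
\tfrac12\le N^{-1}\sum_kx_k\one_{\{x_k\ge1/2\}}\le\sqrt{Vh},
\]
so $1/V\le4h$. After adding a constant to $f$ we may assume $\pi_N[hf]=0$.

The generator of $\cM^\theta$ is $\mathcal G=N^{-1}\sum_{i<j}\one_{\{x_i+x_j\ge\theta\}}(E_{ij}-1)$. With $b=a/(2a+1)$ we have $E_{ij}(x_i^2+x_j^2)=(1-b)(x_i+x_j)^2$. Since $\theta\le1$,
\[
N\one_{\{x_i+x_j\ge\theta\}}(E_{ij}-1)V\le-b(x_i^2+x_j^2)+2x_ix_j+1 .
\]
Summing gives $\mathcal GV\le-\frac b2V+2$. Reversibility and the elementary inequality
\[
\Big(\frac{f(x)^2}{V(x)}-\frac{f(x')^2}{V(x')}\Big)\big(V(x)-V(x')\big)\le\big(f(x)-f(x')\big)^2
\]
give $\pi_N[f^2(-\mathcal GV)/V]\le\cM^\theta(f)$. Hence $\frac b2\|f\|^2\le\cM^\theta(f)+8\|f\|\,\|hf\|$, and so
\begin{equation}\label{eq:lyap}
\|f\|^2\le C\cM^\theta(f)+C\|hf\|^2 .
\end{equation}

Let $h_{ij}=N^{-1}\sum_{k\ne i,j}\one_{\{x_k\ge1/2\}}$. Multiplication by $h_{ij}$ commutes with $E_{ij}$. Also $h_{ij}^2\le h_{ij}$ and $|h-h_{ij}|\le2/N$. Therefore
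\[
\cV^0_{ij}(hf)\le\frac2N\sum_{k\ne i,j}\pi_N\big[\one_{\{x_k\ge1/2\}}(f-E_{ij}f)^2\big]+\frac8{N^2}\|f\|^2 .
\]
The $k$-th expectation can only increase if $E_{ij}f$ is replaced by $E_{ijk}f$, so it is at most $\cV^{1/2}_{ijk}(f)$. Summing over $i<j$ and using \eqref{eq:known} and \eqref{eq:three}, we get
\[
\|hf\|^2\le C\cM^0(hf)\le C\cM^\theta(f)+CN^{-1}\|f\|^2 .
\]
Insert this in \eqref{eq:lyap}, absorb the last term for large $N$, and use $\Var(f)\le\|f\|^2$.
\end{proof}

For $N\ge N_0$ we combine Proposition~\ref{prop:mf} with Lemma~\ref{lem:move}, and for $N<N_0$ we use Lemma~\ref{lem:fixed}. Rescaling the energies then proves the following.

\begin{theorem}[Spectral gap with a threshold]\label{thm:threshold}
There are $\delta>0$ and $C<\infty$, depending only on $a$, such that $\Var(f)\le CN^2\cD^{\delta\epsilon}(f)$ for all $\epsilon>0$, $N\ge2$ and $f\in L^2(\pi_{\epsilon,N})$.
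\end{theorem}

\section{Spectral gap for general rates}\label{sec:general}

A comparison of Dirichlet forms now covers the whole class.

\begin{theorem}[Lower bound for arbitrary rates]\label{thm:gap}
Assume {\rm(A1)}. There are $c,\delta>0$, depending only on $a$, such that for all $\epsilon>0$ and $N\ge2$
\[
\lambda_1(\epsilon,N)\ge\frac{c}{N^2}\inf_{s\ge\delta\epsilon}g(s).
\]
\end{theorem}

\begin{proof}
Conditioning on $s_i$ and on the other energies gives $|\nabla_if|^2_{i,N}\ge g_*(\theta)\cV^\theta_{i,i+1}(f)$. Sum over $i$ with $\theta=\delta\epsilon$ and apply Theorem~\ref{thm:threshold}.
\end{proof}

\begin{remark}
If $g(s)\ge cs^m$, this is the bound $c\,\epsilon^mN^{-2}$ of \cite{Sa15,CPT}, for all $a>0$ and $m\ge0$. The theorem also covers rates such as $e^{-1/s}$, and rates that vanish identically for $s<\delta\epsilon$.
\end{remark}

We will use the theorem on subintervals $I$, conditionally on $S_I$ and the energies outside $I$. In that form it reads
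\begin{equation}\label{eq:local}
\pi_N\big[g_*(\delta S_I/|I|)\,(f-E_If)^2\big]\le C|I|^2\sum_{i:\ i,i+1\in I}|\nabla_if|^2_{i,N}.
\end{equation}
The same inequality holds with $\mu$ and $|\cdot|_i$.

\section{Exact asymptotics of the low-lying spectrum}\label{sec:exact}

From now on we assume (A1) and (A2) and fix $\epsilon$. Constants may depend on the model and on $\epsilon$, but not on $N$. All statements about sequences also apply along subsequences. A sum of translates $\tau_iu$ of a local function runs over those $i$ for which $\tau_iu$ involves only sites in $[1,N]$.

\subsection{The Gaussian limit}

For $k\ge1$ let
\[
e_k(t)=\sqrt2\cos(\pi kt),\qquad Y^N_k=\frac1{\sqrt{\chi N}}\sum_{i=1}^Ne_k(i/N)(x_i-\epsilon).
\]
Let $\gamma$ be the law of independent standard Gaussians $y=(y_k)_{k\ge1}$. For an integer $K\ge3$ put $n_j=\lfloor jN/K\rfloor$ and, for $0<j<K$,
\[
U_j^N=\frac1{\sqrt{\chi N}}\sum_{i\le n_j}(x_i-\epsilon),\qquad U_j=\sum_{k\ge1}y_k\int_0^{j/K}e_k .
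\]
The $U_j$ are the values of a Brownian bridge at the points $j/K$.

\begin{lemma}[Equivalence of ensembles]\label{lem:ens}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $b<1$. If $N$ is large and $|I|\le bN$, then the marginal of $\pi_N$ on $I$ has a density $\rho(S_I)\le C_b$ with respect to that of $\mu$.
\item If $u\in L^2(\mu)$ is local and $\varphi\in C[0,1]$, then
$\|N^{-1}\sum_i\varphi(i/N)\tau_iu-\mu[u]\int_0^1\varphi\|\to0$.
\item The finite dimensional distributions of $(Y^N,U^N)$ converge to those of $(y,U)$. The densities of $U^N$ and of its subvectors converge locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_n$ be the density of the sum of $n$ independent variables of law $\nu$. Then $\rho(S)=\nu_{N-|I|}(N\epsilon-S)/\nu_N(N\epsilon)$, and (a) follows from Stirling's formula. For (b), split the sum into two halves, and apply (a) and the law of large numbers under $\mu$ to each.

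For (c), represent $\pi_N$ by $x_i=\epsilon z_i/\bar z$, where the $z_i$ are independent of law $\nu$ and $\bar z$ is their average, and use the central limit theorem. The total energies $S_j$ of blocks of sizes $\ell_j$ partitioning $[1,N]$ have the joint density $\prod_j\nu_{\ell_j}(S_j)/\nu_N(N\epsilon)$. The last claim again follows from Stirling's formula.
\end{proof}

By (a), all moments of $x_i$ are bounded uniformly in $N$. Splitting the sum into two halves shows the same for $Y^N_k$.

The Ornstein--Uhlenbeck operator
\[
\cA=\pi^2\sum_{k\ge1}k^2(y_k\partial_k-\partial_k^2)
\]
is diagonal in the Hermite basis of $L^2(\gamma)$. Its eigenvalues are $\pi^2q_0\le\pi^2q_1\le\cdots$, where
\[
(q_0,q_1,q_2,\dots)=(0,1,2,3,4,4,5,5,6,6,7,7,8,8,8,\dots)
\]
lists every integer as often as it has partitions into squares. Let $\cQ\colon L^2(\gamma)\to[0,\infty]$ be the closed quadratic form of $\cA$.

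Let $\cC$ be the space of smooth functions of finitely many $y_k$ that are bounded together with each of their derivatives. It is a core for $\cQ$. For $F\in\cC$ we write $F^N=F(Y^N)$. A \emph{field} is a finite sum $\Phi(t)=\sum_r\varphi_r(t)G_r$ with $\varphi_r\in C^\infty[0,1]$ and $G_r\in\cC$. We regard it as an element of $L^2(dt\otimes\gamma)$. For $F\in\cC$ the field $\sd F(t)=\sum_ke_k'(t)\partial_kF$ satisfies $\|\sd F\|^2=\cQ(F)$.

If $\Phi,\Psi$ are fields and $\xi,\xi'$ are local and of polynomial growth in $x$, then parts (b) and (c) of the lemma give
\begin{equation}\label{eq:lln}
\frac1N\sum_i\big(\Phi^N(i/N)\tau_i\xi,\ \Psi^N(i/N)\tau_i\xi'\big)_{i,N}\longrightarrow(\xi,\xi')_0\,\langle\Phi,\Psi\rangle .
\end{equation}

We compare the spaces $L^2(\pi_N)$ with $L^2(\gamma)$ in the manner of Kuwae and Shioya \cite{KS}, whose scheme for spectral convergence we follow. We write $f_N\to F$ if
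\[
\|f_N-G^N\|\to\|F-G\|\qquad\text{for all }G\in\cC .
\]
Equivalently, $\|F-G\|+\limsup_N\|f_N-G^N\|$ can be made arbitrarily small by a choice of $G\in\cC$. This convergence is linear and preserves scalar products. It is stable under multiplication by $G^N$ for $G\in\cC$, and under composition with $t\mapsto R\tanh(t/R)$. By Lemma~\ref{lem:ens}, $Y_k^N\to y_k$, and $\psi(U^N)\to\psi(U)$ for bounded continuous $\psi$.

\subsection{Compactness}

A function of small Dirichlet form is almost a function of the energies of a few large blocks. Using this for two interlaced partitions at once yields compactness.

\begin{proposition}[Compactness]\label{prop:compact}
If $\|f_N\|^2+N^2\cD_N(f_N)$ is bounded, then $f_N\to F$ along a subsequence, for some $F\in L^2(\gamma)$.
\end{proposition}

\begin{proof}
For $G\in\cC$ we have $\limsup_N|\langle f_N,G^N\rangle|\le C\|G\|$. By a diagonal argument there are a subsequence and $F\in L^2(\gamma)$ such that
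\begin{equation}\label{eq:weak}
\langle f_N,w_N\rangle\to\langle F,W\rangle\qquad\text{whenever }w_N\to W .
\end{equation}
Expanding $\|f_N-G^N\|^2$, we see that it suffices to prove $\limsup_N\|f_N\|\le\|F\|$.

Fix $K\ge3$ and let $N$ be large. Below, $C$ does not depend on $K$. Let $B_j=(n_{j-1},n_j]$, let $\bar x_j$ be the mean energy in $B_j$, and let $I_j=B_j\cup B_{j+1}$. Since $g_*(\delta\epsilon/5)>0$, inequality \eqref{eq:local} gives
\begin{equation}\label{eq:blocks}
\sum_{I}\cV_I^{\epsilon|I|/5}(f_N)\le CK^{-2},
\end{equation}
where $I$ runs over all the intervals $B_j$ and $I_j$.

\emph{Step 1: large fluctuations carry little mass.} Let
\[
A_j=\big\{S_{I_j}\ge\epsilon|I_j|/5,\ \ |\log(\bar x_{j+1}/\bar x_j)|>R_0N^{-1/2}\big\}.
\]
The ratio $\bar x_{j+1}/\bar x_j$ is independent of $S_{I_j}$ and the energies outside $I_j$, and has the same law as under $\mu$. By the central limit theorem we can choose $R_0=R_0(K)$ such that $E_{I_j}\one_{A_j}\le K^{-3}$ for large $N$. Lemma~\ref{lem:rare} and \eqref{eq:blocks} give $\sum_j\pi_N[\one_{A_j}f_N^2]\le CK^{-2}$.

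Consider a configuration outside $\bigcup_jA_j$. If a block has mean at least $\epsilon/2$, then each $I_j$ containing it has mean at least $\epsilon/5$. The means of the neighboring blocks then differ from its own by a factor of at most $e^{R_0/\sqrt N}$. Some block has mean at least $\epsilon$. Starting there, and assuming $e^{KR_0/\sqrt N}\le2$, we obtain this bound inductively for all neighboring blocks.

As $\epsilon$ is a weighted average of the $\bar x_j$, it follows that $|\bar x_j-\epsilon|\le2\epsilon KR_0N^{-1/2}$ for all $j$. Hence $|U^N|_\infty\le R:=2\epsilon KR_0/\sqrt\chi$. We have shown
\begin{equation}\label{eq:tight}
\pi_N\big[\one_{\{|U^N|_\infty>R\}}f_N^2\big]\le CK^{-2}.
\end{equation}

\emph{Step 2: two approximations.} Let $U'_N$ and $U''_N$ consist of the components of $U^N$ with even and with odd index, respectively. Define $U'$ and $U''$ likewise from $U$. Put
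\[
v'_N(U'_N)=\one_{\{|U'_N|_\infty\le R\}}\,\pi_N[f_N\mid U_N'],
\]
and define $v''_N$ in the same way. Conditioning on $U_N'$ fixes the energies $S_I$ for a partition of $[1,N]$ into intervals occurring in \eqref{eq:blocks}. It also makes the configurations in these intervals independent. By the Efron--Stein inequality, the conditional variance of $f_N$ is at most $\sum_I\pi_N[(f_N-E_If_N)^2\mid U'_N]$, where $I$ runs over this partition.

On $\{|U_N'|_\infty\le R\}$ all these intervals satisfy $S_I\ge\epsilon|I|/5$ when $N$ is large. The same applies to $U''_N$. Thus \eqref{eq:blocks} and \eqref{eq:tight} give
\[
\|f_N-v'_N(U'_N)\|+\|f_N-v''_N(U''_N)\|\le C/K .
\]
If $p_N$ denotes the density of $U^N$, we conclude that
\begin{equation}\label{eq:kernel}
\|f_N\|^2\le\iint v'_N(z')\,v''_N(z'')\,p_N(z',z'')\,dz'dz''+C/K .
\end{equation}

\emph{Step 3: the limit.} On the cube $\{|z'|_\infty\le R\}$ the density of $U'_N$ converges uniformly to a positive limit. So $v_N'$ is bounded in $L^2(dz')$. Apply \eqref{eq:weak} to continuous functions of $U'_N$ supported in the cube. This shows that $v'_N$ converges weakly in $L^2(dz')$ to the function $v'$ given by
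\[
v'(U')=\one_{\{|U'|_\infty\le R\}}\,\gamma[F\mid U'] .
\]
Likewise $v_N''$ converges weakly to the analogous function $v''$.

On the product of the two cubes $p_N$ converges uniformly to a bounded kernel, which defines a compact operator. Therefore the integral in \eqref{eq:kernel} tends to $\langle v'(U'),v''(U'')\rangle\le\|F\|^2$. Letting $K\to\infty$ completes the proof.
\end{proof}

\subsection{The upper bound}

Here we use the standard corrected test functions of the non-gradient method \cite{Va,KL}. For $F\in\cC$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
|\nabla_iF^N|\le C_FN^{-3/2}s_i,\\
\sqrt\chi\,N^{3/2}\,\nabla_iF^N=(\sd F)^N(i/N)\,\tau_i\omega+O\big(N^{-1}(1+s_i^2)\big).
\end{gathered}
\end{equation}

\begin{proposition}[Corrected test functions]\label{prop:upper}
Let $v$ be bounded and local. For $F\in\cC$ put
\[
F_v^N=F^N+\chi^{-1/2}N^{-3/2}\sum_j(\sd F)^N(j/N)\,\tau_jv .
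\]
Then $F^N_v\to F$ and $N^2\cD_N(F^N_v)\to\chi^{-1}|\omega+\Gamma v|_0^2\,\cQ(F)$. Moreover $0<D<\infty$.
\end{proposition}

\begin{proof}
The correction is uniformly $O(N^{-1/2})$, so $F_v^N\to F$. Apply $\nabla_i$ to the sum over $j$. By \eqref{eq:taylor}, the terms in which it acts on $(\sd F)^N$ contribute $O(N^{-1/2}s_i)$ in total. The terms in which it acts on $\tau_jv$ vanish unless $|j-i|$ is bounded. Hence
\[
\sqrt\chi\,N^{3/2}\,\nabla_iF_v^N=(\sd F)^N(i/N)\,\tau_i(\omega+\Gamma v)+O\big(N^{-1/2}(1+s_i^2)\big),
\]
except for a bounded number of bonds near the two ends. For those bonds the left side is $O(1+s_i^2)$. The limit now follows from \eqref{eq:lln} and the moment bounds.

The choice $v=0$ in \eqref{eq:D} shows $D<\infty$. Theorem~\ref{thm:gap}, applied to $F^N_v$ with $F$ non-constant, bounds $|\omega+\Gamma v|_0$ from below uniformly in $v$. So $D>0$.
\end{proof}

\subsection{The lower bound}

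Consider the Hilbert space with norm $|\cdot|_0$, in which bounded local functions of $(x,\alpha)$ are dense. Let $\zeta$ be the element of smallest norm in the closure of the affine space $\{\omega+\Gamma v\}$. It is orthogonal to every $\Gamma v$, and $(\omega,\zeta)_0=|\zeta|_0^2=\sigma$. By translation invariance the orthogonality reads
\begin{equation}\label{eq:divfree}
\sum_{i\in\mathbb Z}(\nabla_iv,\tau_i\zeta)_i=0 .
\end{equation}
By truncation of $v$ and dominated convergence, \eqref{eq:divfree} holds for every local $v$ with $|\nabla_iv|_i<\infty$ for all $i$.

We will apply \eqref{eq:divfree} to conditional expectations on intervals, a localization that goes back to \cite{Va}. The next lemma controls the two bonds which leave such an interval. Fix an integer $n\ge1$ with $na>m$.

\begin{lemma}[Boundary terms]\label{lem:boundary}
Let $u\in L^2(\mu)$ depend on $x_1,\dots,x_M$. Put
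\[
\cE(u)=\sum_{i=1}^{M-1}|\nabla_iu|_i^2,\qquad u_{k,l}=\mu[u\mid x_k,\dots,x_l].
\]
Then, for every $k\ge1$ and every $l\le M$ respectively, the sums
\[
\sum_{l=k+1}^{M-n}|\nabla_lu_{k,l}|_l^2\qquad\text{and}\qquad\sum_{k=n+1}^{l-1}|\nabla_{k-1}u_{k,l}|_{k-1}^2
\]
are at most $C(\mu[u^2]+\cE(u))$, with $C$ independent of $M$.
\end{lemma}

\begin{proof}
The assumptions are invariant under reflection of the lattice, so we treat the first sum. For $k\le i<l$, the function $\nabla_iu_{k,l}$ is obtained from $\nabla_iu$ by integrating out the sites outside $[k,l]$. In particular
\begin{equation}\label{eq:jensen}
|\nabla_iu_{k,l}|_i\le|\nabla_iu|_i\qquad(k\le i<l).
\end{equation}

Fix $k$ and let $d_l=u_{k,l}-u_{k,l-1}$. These are martingale differences, so $\sum_l\mu[d_l^2]\le\mu[u^2]$. Since $u_{k,l-1}$ involves neither $x_l$ nor $x_{l+1}$, we have $\nabla_lu_{k,l}=\nabla_ld_l$. Using reversibility and (A2), and integrating out $x_{l+1}$,
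\begin{equation}\label{eq:dl}
|\nabla_lu_{k,l}|^2_l\le2\mu[\Lambda(x_l,x_{l+1})d_l^2]\le C\mu[d_l^2]+C\mu\big[x_l^m\one_{\{x_l\ge1\}}d_l^2\big].
\end{equation}

To bound the last term let $J=[l,l+n]$ and
\[
w=u_{k,l+n}-u_{k,l-1}=d_l+\dots+d_{l+n}.
\]
Then $d_l=w_{k,l}=(w-E_Jw)_{k,l}+(E_Jw)_{k,l}$. By (A2), $g_*(\delta S/|J|)\ge cS^m$ for $S\ge1$. Jensen's inequality, \eqref{eq:local} and \eqref{eq:jensen} therefore give
\begin{align*}
\mu\big[x_l^m\one_{\{x_l\ge1\}}\big((w-E_Jw)_{k,l}\big)^2\big]
&\le\mu\big[S_J^m\one_{\{S_J\ge1\}}(w-E_Jw)^2\big]\\
&\le C\sum_{i=l}^{l+n-1}|\nabla_iu|_i^2 .
\end{align*}

For the other part let $Z=x_{l+1}+\dots+x_{l+n}$. By Cauchy--Schwarz,
\[
\big((E_Jw)_{k,l}\big)^2\le\mu[Z^m]\,\big(Z^{-m}(E_Jw)^2\big)_{k,l}.
\]
The ratio $x_l/Z$ is independent of $E_Jw$. Hence
\[
\mu\big[x_l^m\big((E_Jw)_{k,l}\big)^2\big]\le\mu[Z^m]\,\mu[(x_l/Z)^m]\,\mu[w^2]\le C\sum_{i=l}^{l+n}\mu[d_i^2],
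\]
where $\mu[(x_l/Z)^m]$ is finite because $na>m$. Insert the two bounds in \eqref{eq:dl} and sum over $l$.
\end{proof}

The following estimate is the key step. It says that the pairing of a gradient with $\zeta$ is continuous in the $L^2$ norm. It plays the part of the div-curl lemma in homogenization.

\begin{proposition}[Flux estimate]\label{prop:flux}
Let $\varphi\in C_c^\infty(0,1)$, and let $\xi$ be a bounded local function of $(x,\alpha)$. For large $N$ and all $f\in L^2(\pi_N)$,
\begin{multline*}
\sqrt N\,\Big|\sum_i\varphi(i/N)(\nabla_if,\tau_i\xi)_{i,N}\Big|\\
\le C_\varphi\|f\|+\big(C_\varphi|\xi-\zeta|_0+C_{\varphi,\xi}N^{-1/2}\big)\,N\,\cD_N(f)^{1/2}.
\end{multline*}
\end{proposition}

\begin{proof}
Choose $\eta>0$ such that $\varphi$ is supported in $[3\eta,1-3\eta]$, and let $M=\lfloor(1-\eta)N\rfloor$. With the density $\rho$ of Lemma~\ref{lem:ens}(a) for $I=[1,M]$, put
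\[
u=\rho(S_I)\,\pi_N[f\mid x_1,\dots,x_M].
\]
The conditional law of the remaining sites depends only on $S_I$, which exchanges inside $I$ do not change. Thus for $1\le i<M$ the function $\nabla_iu$ is obtained from $\nabla_if$ by the same formula. It follows that
\[
\mu[u^2]\le C_\varphi\|f\|^2,\qquad\cE(u)\le C_\varphi\cD_N(f).
\]
It also follows that $c_i:=(\nabla_if,\tau_i\xi)_{i,N}=(\nabla_iu,\tau_i\xi)_i$ whenever the bond $(i,i+1)$ and the sites of $\tau_i\xi$ lie in $I$.

Write $\varphi_i=\varphi(i/N)$. For each integer $k\in[\eta N,2\eta N]$, summation by parts gives
\[
\sum_i\varphi_ic_i=\sum_{l}(\varphi_{l-1}-\varphi_l)\sum_{i=k}^{l-1}c_i ,
\]
where $3\eta N\le l\le(1-3\eta)N+1$. Averaging over $k$,
\begin{equation}\label{eq:avg}
\Big|\sum_i\varphi_ic_i\Big|\le\frac{C_\varphi}{N^2}\sum_{k,l}\Big|\sum_{i=k}^{l-1}c_i\Big| .
\end{equation}

Fix such a pair $k,l$. Apart from a bounded number of $i\in[k,l)$, the function $\tau_i\xi$ involves only sites in $[k,l]$, and then $c_i=(\nabla_iu_{k,l},\tau_i\xi)_i$. By \eqref{eq:jensen} and Cauchy--Schwarz,
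\[
\Big|\sum_{i=k}^{l-1}c_i-\sum_{i=k}^{l-1}(\nabla_iu_{k,l},\tau_i\zeta)_i\Big|\le\big(C_\xi+\sqrt N|\xi-\zeta|_0\big)\cE(u)^{1/2}.
\]
For large $N$ we have $n<k<l\le M-n$. So by \eqref{eq:jensen} and Lemma~\ref{lem:boundary} we may take $v=u_{k,l}$ in \eqref{eq:divfree}. This gives
\[
\Big|\sum_{i=k}^{l-1}(\nabla_iu_{k,l},\tau_i\zeta)_i\Big|\le\sqrt\sigma\,\big(|\nabla_{k-1}u_{k,l}|_{k-1}+|\nabla_lu_{k,l}|_l\big).
\]
By Lemma~\ref{lem:boundary} and Cauchy--Schwarz, $N^{-2}$ times the sum of the right side over $k$ and $l$ is at most $CN^{-1/2}(\mu[u^2]+\cE(u))^{1/2}$. Insert these bounds in \eqref{eq:avg} and multiply by $\sqrt N$.
\end{proof}

\begin{proposition}[Lower bound on the Dirichlet form]\label{prop:lower}
If $f_N\to F$, then
\[
\liminf_{N\to\infty}N^2\cD_N(f_N)\ge D\,\cQ(F).
\]
\end{proposition}

\begin{proof}
Composition with $R\tanh(\cdot/R)$ does not increase $\cD_N$, and $\cQ$ is lower semicontinuous. We may therefore assume that the $f_N$ are uniformly bounded. Passing to a subsequence, we may also assume $N^2\cD_N(f_N)\to L<\infty$.

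Fix a field $\Phi=\sum_r\varphi_rG_r$ with $\varphi_r\in C_c^\infty(0,1)$, a bounded local $\xi$, and $H\in\cC$. Put
\[
\cJ_N(f)=\sqrt N\sum_i\big(\nabla_if,\ \Phi^N(i/N)\tau_i\xi\big)_{i,N}.
\]
By Cauchy--Schwarz, \eqref{eq:lln} and \eqref{eq:taylor},
\begin{equation}\label{eq:J}
\limsup_N|\cJ_N(f_N)|\le\sqrt L\,|\xi|_0\|\Phi\|,\qquad
\cJ_N(H^N)\to\chi^{-1/2}(\omega,\xi)_0\langle\sd H,\Phi\rangle .
\end{equation}

We next estimate $\cJ_N(w_N)$ for $w_N=f_N-H^N$. For each $G=G_r$,
\[
G^N\nabla_iw_N=\nabla_i(G^Nw_N)-r_i,\qquad r_i=(w_N\circ T_{i,\alpha})\,\nabla_iG^N .
\]
By \eqref{eq:taylor}, reversibility and (A2),
\[
N^2\sum_i|r_i|^2_{i,N}\le C_G\,\pi_N\Big[w_N^2\,\frac1N\sum_i(1+s_i)^{m+2}\Big].
\]
Since the $w_N$ are uniformly bounded, Lemma~\ref{lem:ens}(b) shows that the upper limit of the right side is at most $C_G\|F-H\|^2$. In particular $N^2\cD_N(G^Nw_N)$ is bounded. We apply Proposition~\ref{prop:flux} to $G^Nw_N$, and Cauchy--Schwarz to the terms with $r_i$. The result is
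\[
\limsup_N|\cJ_N(w_N)|\le C_\Phi(1+|\xi|_0)\|F-H\|+C'|\xi-\zeta|_0 .
\]
Here $C_\Phi$ depends on neither $H$ nor $\xi$, and $C'$ does not depend on $\xi$. Combine this with \eqref{eq:J}, let $\xi\to\zeta$, and divide by $\sqrt\sigma$:
\begin{equation}\label{eq:almost}
\sqrt D\,|\langle\sd H,\Phi\rangle|\le\sqrt L\,\|\Phi\|+C_\Phi\|F-H\| .
\end{equation}

Gaussian integration by parts gives $\langle\sd H,\Phi\rangle=\langle H,\sd^*\Phi\rangle$, where
\[
\sd^*(\varphi G)=-\sum_k\Big(\int_0^1e_k\varphi'\Big)(y_kG-\partial_kG).
\]
By Bessel's inequality, $\|\sd^*(\varphi G)\|\le C_G\|\varphi'\|_{L^2}$. Letting $H\to F$ in \eqref{eq:almost}, we obtain
\[
D\,\langle F,\sd^*\Phi\rangle^2\le L\|\Phi\|^2 .
\]
By density this extends to $\varphi_r\in H^1_0(0,1)$. Each $e_k'$ belongs to that space, so we may take $\Phi=\sd G$ with $G\in\cC$. This gives $D\langle F,\cA G\rangle^2\le L\,\cQ(G)$. A smooth cutoff extends the inequality to polynomials $G$. If $G$ is a finite partial sum of the Hermite expansion of $F$, then $\langle F,\cA G\rangle=\cQ(G)$, and so $D\cQ(G)\le L$. The supremum over such $G$ yields $D\cQ(F)\le L$.
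\end{proof}

\subsection{Convergence of the spectrum}

We can now prove the main result.

\begin{theorem}[Exact asymptotics of the spectrum]\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Let $\epsilon>0$, and let $D\in(0,\infty)$ be given by \eqref{eq:D}.
\begin{enumerate}[\rm(i)]
\item For every $k\ge0$,
\[
\lim_{N\to\infty}N^2\lambda_k(\epsilon,N)=\pi^2D\,q_k .
\]
In particular the spectral gap equals $(\pi^2D+o(1))N^{-2}$.
\item For every $k$ and all large $N$, the numbers $\lambda_0,\dots,\lambda_k$ are eigenvalues of $-\cL$ lying below the essential spectrum.
\item For large $N$ the eigenvalue $\lambda_1$ is simple. With a suitable sign, its normalized eigenfunction $\phi_1^N$ satisfies $\|\phi^N_1-Y_1^N\|\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $W\subset\cC$ have dimension $k+1$, and let $v$ be bounded and local. By Proposition~\ref{prop:upper} and polarization, the quadratic forms $\|F_v^N\|^2$ and $N^2\cD_N(F^N_v)$ converge uniformly on the unit sphere of $W$. Hence
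\[
\limsup_NN^2\lambda_k\le\chi^{-1}|\omega+\Gamma v|_0^2\max_{F\in W,\ \|F\|=1}\cQ(F).
\]
Since $\cC$ is a core, the infimum of the right side over $v$ and $W$ is $\pi^2Dq_k$.

Conversely, take a subsequence along which $N^2\lambda_k$ tends to its lower limit $L$. Choose subspaces $W_N$ of dimension $k+1$ on which $\cD_N(f)\le(\lambda_k+N^{-3})\|f\|^2$. By Proposition~\ref{prop:compact}, orthonormal bases of the $W_N$ converge along a further subsequence. The limits are orthonormal. By Proposition~\ref{prop:lower}, $D\cQ(F)\le L\|F\|^2$ on their span. Therefore $\pi^2Dq_k\le L$.

(ii) The bottom of the essential spectrum is at least $\lambda_j$ for every $j$. Choose $j$ with $q_j>q_k$, and apply (i) and the min-max principle.

(iii) Let $\phi^N_k$ be orthonormal eigenfunctions for the $\lambda_k$, each defined for large $N$. By Proposition~\ref{prop:compact}, every subsequence has a further one along which $\phi_k^N\to F_k$ for all $k$. The $F_k$ are orthonormal, and $\cQ(F_k)\le\pi^2q_k$ by Proposition~\ref{prop:lower}. By induction on $k$, the function $F_k$ is an eigenfunction of $\cA$ with eigenvalue $\pi^2q_k$. All multiplicities are finite, so the $F_k$ form an orthonormal basis. Since $q_0<q_1<q_2$, the eigenvalue $\lambda_1$ is simple for large $N$, and $F_1=\pm y_1$. As $Y_1^N\to y_1$, the claim follows.
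\end{proof}

\begin{corollary}[Equilibrium fluctuations]\label{cor:fluct}
Under the same assumptions, let $\mathsf X(0)$ have law $\pi_N$. The processes $Y^N_k(\mathsf X(N^2t))$, $k\ge1$, converge in finite dimensional distributions to independent stationary solutions of
\[
dy_k=-\pi^2k^2D\,y_k\,dt+\pi k\sqrt{2D}\,dB_k ,
\]
where the $B_k$ are standard Brownian motions.
\end{corollary}

\begin{proof}
Let $f_N\to F$ and $t>0$. For fixed $j$ and large $N$,
\[
\Big\|e^{tN^2\cL}f_N-\sum_{k<j}e^{-tN^2\lambda_k}\langle f_N,\phi^N_k\rangle\phi^N_k\Big\|\le e^{-tN^2\lambda_j}\|f_N\| .
\]
Let $N\to\infty$ along the subsequences from the proof of (iii), and then let $j\to\infty$. This shows $e^{tN^2\cL}f_N\to e^{-tD\cA}F$. The limit does not depend on the subsequence, so the whole sequence converges. Convergence is also preserved under multiplication by $G^N$ for $G\in\cC$. Alternating these two operations and using the Markov property proves the claim.
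\end{proof}

\begin{remark}
Let $\Lambda=1$ and $P=\mathrm{Beta}(a,a)$. Then $(\Gamma v,\omega)_0=\frac12\sum_i\mu[v\,(x_{i+1}-x_i)]=0$. So $v=0$ is optimal in \eqref{eq:D}, and $D=1/2$. This agrees with the exact gap $1-\cos(\pi/N)$ of \cite{CLL,CQS}.
\end{remark}

\section{Example: the billiard lattices with their original rates}\label{sec:example}

Let $d\in\{2,3\}$ be the dimension of the billiard cells, and let $a=d/2$. Write $s=x_1+x_2$ and $\beta=x_1/s$. In the normalization of \cite{Sa16}, the models of \cite{GG08,GG09} are given by
\[
\Lambda(x_1,x_2)\,P(x_1,x_2,d\alpha)=\sqrt s\;W_d(\beta,\alpha)\,d\alpha .
\]
Let $A$ be the larger and $B$ the smaller of the numbers $\alpha\wedge\beta$ and $(1-\alpha)\wedge(1-\beta)$. Then
\[
W_2=\sqrt{\frac2{\pi^3}}\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{A-B\sin^2\vartheta}},\qquad
W_3=\sqrt{\frac\pi8}\,\sqrt{\frac{B}{\beta(1-\beta)}} .
\]
Let $\kappa_d$ be the value of $\sigma$ at $\epsilon=d/2$. This is the Green--Kubo heat conductivity at unit temperature.

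\begin{corollary}[Billiard lattices]
Theorem~\ref{thm:main} and Corollary~\ref{cor:fluct} hold for both models. In particular
\[
\lim_{N\to\infty}N^2\lambda_1(\epsilon,N)=\pi^2\kappa_d\,(2/d)^{3/2}\sqrt\epsilon .
\]
\end{corollary}

\begin{proof}
The function $[\beta(1-\beta)]^{a-1}W_d(\beta,\alpha)$ is symmetric, which is (A1). Since $A\le1$ and $A-B=|1-\alpha-\beta|$,
\[
c\le W_2\le C|1-\alpha-\beta|^{-1/2}.
\]
Directly from its formula, $c\sqrt{\alpha(1-\alpha)}\le W_3\le C$. In both cases $\Lambda\le C\sqrt s$. In both cases $W_d(\beta,\cdot)$ dominates a fixed multiple of the Beta$(a,a)$ density, so $g(s)\ge c\sqrt s$. Thus (A2) holds with $m=1/2$. Rescaling the energies in \eqref{eq:D} gives $\sigma=\kappa_d(\epsilon/a)^{5/2}$. As $\chi=\epsilon^2/a$, we get $D=\kappa_da^{-3/2}\sqrt\epsilon$.
\end{proof}

Sasada \cite{Sa16} showed that $\kappa_d$ is strictly smaller than the static value given by $v=0$, which equals $1$ for $d=3$. Thus the slowest eigenfunction is asymptotically equal to $Y_1^N$ in $L^2$, and yet the Rayleigh quotient of $Y^N_1$ does not give the correct constant. Gaspard and Gilbert \cite{GG17} estimate numerically that $\kappa_3\approx1-0.000373$.

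\section{Conclusion}\label{sec:conclusion}

For energy exchange models satisfying (A1) and (A2), the bounds of order $N^{-2}$ in \cite{GKS,Sa15,CPT} are now replaced by an asymptotic identity. The constant is $\pi^2$ times the Green--Kubo diffusion coefficient, and the whole spectrum at this scale is that of the linearized fluctuating heat equation. For the stochastic billiard lattices this carries out the second step of the program of Gaspard and Gilbert at the level of equilibrium fluctuations.

Several questions are not addressed here. The compactness argument gives no rate of convergence in Theorem~\ref{thm:main}. Lemma~\ref{lem:boundary} uses that the lattice is one-dimensional. Finally, the nonlinear hydrodynamic limit away from equilibrium does not follow from our $L^2$ estimates.

\begin{thebibliography}{99}

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin, \emph{A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case}, Electron. Commun. Probab. 13 (2008).

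\bibitem{CLL} P. Caputo, C. Labb\'e and H. Lacoin, \emph{Mixing time of the adjacent walk on the simplex}, Ann. Probab. 48 (2020).

\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, \emph{Aldous' spectral gap phenomena in stochastic exchange models}, arXiv:2609.10450.

\bibitem{CPT} E. A. Carlen, G. Posta and I. P. T\'oth, \emph{Spectral gap for the stochastic exchange model}, arXiv:2504.13533.

\bibitem{Fu} T. Funaki, \emph{Equilibrium fluctuations for lattice gas}, in: It\^o's Stochastic Calculus and Probability Theory, Springer, 1996.

\bibitem{GG08} P. Gaspard and T. Gilbert, \emph{On the derivation of Fourier's law in stochastic energy exchange systems}, J. Stat. Mech. (2008), P11021.

\bibitem{GG09} P. Gaspard and T. Gilbert, \emph{Heat transport in stochastic energy exchange models of locally confined hard spheres}, J. Stat. Mech. (2009), P08020.

\bibitem{GG17} P. Gaspard and T. Gilbert, \emph{Dynamical contribution to the heat conductivity in stochastic energy exchanges of locally confined gases}, arXiv:1611.05809.

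\bibitem{GF} G. Giroux and R. Ferland, \emph{Global spectral gap for Dirichlet--Kac random motions}, J. Stat. Phys. 132 (2008).

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli, \emph{Hydrodynamic limit for a particle system with degenerate rates}, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009).

\bibitem{GKS} A. Grigo, K. Khanin and D. Sz\'asz, \emph{Mixing rates of particle systems with energy exchange}, Nonlinearity 25 (2012). Numbering as in the arXiv version of September 2011.

\bibitem{GY} C. Gu and L. Yang, \emph{Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes}, arXiv:2509.20797.

\bibitem{He} F. Hern\'andez, \emph{Equilibrium fluctuations for a nongradient energy conserving stochastic model}, arXiv:1006.5861.

\bibitem{KQS} S. Kim, M. Quattropani and F. Sau, \emph{Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs}, arXiv:2505.02400.

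\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{KS} K. Kuwae and T. Shioya, \emph{Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry}, Comm. Anal. Geom. 11 (2003).

\bibitem{Lu} S. Lu, \emph{Equilibrium fluctuations of a one-dimensional nongradient Ginzburg--Landau model}, Ann. Probab. 22 (1994).

\bibitem{Sa15} M. Sasada, \emph{Spectral gap for stochastic energy exchange model with nonuniformly positive rate function}, Ann. Probab. 43 (2015), 1663--1711.

\bibitem{Sa16} M. Sasada, \emph{Thermal conductivity for stochastic energy exchange models}, arXiv:1611.08866.

\bibitem{Sp} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles}, Springer, 1991.

\bibitem{Va} S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions II}, in: Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals, Longman, 1993.

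\end{thebibliography}

\end{document}
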